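# Corners in Surface Superconductivity: a Short Proof of the Energy Asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short variational proof of the expansion up to $o(1)$, due to Correggi and Giacomelli, of the Ginzburg–Landau ground state energy of a domain with corners in the surface superconductivity regime. We map the whole boundary layer onto a flat frame and cut it once per side, along a segment where the order parameter is close to the optimal one-dimensional profile. The pieces are trial states for the corner problems, and the curvature is a first order perturbation. The proof does not use the Ginzburg–Landau equations, regularity or decay estimates for their solutions, or the expansion for smooth domains. We also show that the limit defining the corner energy exists with no upper restriction on the length of the wedge.

## 1. Introduction

Above its second critical field, a type-II superconductor is normal in the bulk but remains superconducting in a thin layer along its surface. For a wire of cross section $\Omega\subset\mathbb R^2$ in a parallel field, the Ginzburg–Landau (GL) energy is
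$$
\mathcal E^{\rm GL}_\varepsilon[\psi,\mathbf A]=\int_\Omega\Big\{\Big|\Big(\nabla+i\frac{\mathbf A}{\varepsilon^2}\Big)\psi\Big|^2-\frac{2|\psi|^2-|\psi|^4}{2b\varepsilon^2}\Big\}+\frac1{\varepsilon^4}\int_{\mathbb R^2}|\operatorname{curl}\mathbf A-1|^2 .
$$
We denote by $E^{\rm GL}_\varepsilon$ its infimum over $\psi\in H^1(\Omega;\mathbb C)$ and $\mathbf A\in H^1_{\rm loc}(\mathbb R^2;\mathbb R^2)$ with $\operatorname{curl}\mathbf A-1\in L^2(\mathbb R^2)$. The surface superconductivity regime is the limit $\varepsilon\to0$ at fixed
$$1<b<\Theta_0^{-1},$$
where $\Theta_0\simeq0.59$ is the bottom of the spectrum of the Neumann Laplacian with unit magnetic field in a half-plane.

### 1.1. Setting: domains with corners

**Assumption 1** (Curvilinear polygon). The domain $\Omega$ is bounded and simply connected. Its boundary is a simple closed curve made of $N\ge1$ arcs, smooth up to their endpoints, which meet at interior angles $\beta_1,\dots,\beta_N\in(0,2\pi)\setminus\{\pi\}$.

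This covers the domains of [CG2]. We orient $\partial\Omega$ counterclockwise and write $\mathfrak K$ for the curvature of the arcs.

### 1.2. Heuristics

Measure lengths in units of $\varepsilon$, and let $s,t$ be the tangential and normal coordinates. Along a straight side, the best order parameter is $f_\star(t)e^{-i\alpha_\star s}$ in a suitable gauge. Any other state pays a nonnegative excess on each slice $\{s=\text{const}\}$, up to a total derivative in $s$.

A crude treatment of corners and curvature bounds the total excess by a power of $|\log\varepsilon|$. The sides have length of order $\varepsilon^{-1}$, so almost all slices are almost optimal. This has two consequences:

- the curvature correction can be evaluated on $f_\star e^{-i\alpha_\star s}$;
- cutting each side at one almost optimal slice leaves $N$ independent corner problems.

### 1.3. Summary

The results are stated in §2. In §3 we prove the slice identity and study the corner problem. The lower bound is proven in §4 and the upper bound in §5.1. The last subsection, §5.2, is needed only if the corner energy is read as an iterated limit. Appendix A treats the one-dimensional problems.

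### 1.4. Notation

We set $\mu:=1/b\in(\Theta_0,1)$, $\mathbf F(x,y):=\frac12(-y,x)$, $\nabla_{\mathbf A}:=\nabla+i\mathbf A$, and
$$\mathcal G_{\mathbf A}[\psi;S]:=\int_S\Big\{|\nabla_{\mathbf A}\psi|^2-\mu|\psi|^2+\frac\mu2|\psi|^4\Big\}.$$
Constants $C,c>0$ depend only on $b$ and on the geometry. The width of the boundary layer is a large parameter $\ell$, and powers of $\ell$ never matter. We therefore write
$$X\lesssim Y\ \text{ if }X\le C\ell^{C}Y,\qquad X=\widetilde O(Y)\ \text{ if }|X|\lesssim Y.$$

Besides the basic one-dimensional facts recalled at the beginning of Appendix A, we use three textbook tools.

- *Truncation.* Replacing $\psi$ with $\psi/\max\{1,|\psi|\}$ does not increase $\mathcal G_{\mathbf A}$.
- *IMS formula* [CFKS]. If $\zeta_n$ are real Lipschitz functions with $\sum\zeta_n^2=1$, then $|\nabla_{\mathbf A}\psi|^2=\sum|\nabla_{\mathbf A}(\zeta_n\psi)|^2-\sum|\nabla\zeta_n|^2|\psi|^2$.
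- *Magnetic lower bound* [FH, Ch. 1]. For a bounded open set $S$ and $w\in H^1_0(S)$,
$$\int_S|\nabla_{\mathbf A}w|^2\ge\int_S(\operatorname{curl}\mathbf A)\,|w|^2.\tag{1.1}$$

## 2. Main Results

### 2.1. State of the art

For $0<\ell\le\infty$, consider
$$\mathcal E^{\rm 1D}_{\alpha,\ell}[f]:=\int_0^\ell\Big\{f'^2+(t+\alpha)^2f^2-\mu f^2+\frac\mu2f^4\Big\}\,dt .$$
Its minimum over $\alpha\in\mathbb R$ and real $f$ is denoted by $E^{\rm 1D}_\star$ if $\ell=\infty$ and by $E_0^{\rm 1D}(\ell)$ otherwise. We fix corresponding minimizing pairs $(f_\star,\alpha_\star)$ and $(f_0,\alpha_0)$, with positive profiles. The finite problem is symmetric under $t\mapsto\ell-t$, $\alpha\mapsto-\ell-\alpha$. We take $\alpha_0\ge-\ell/2$, which selects the profile localized near $t=0$. Finally,
$$E_{\rm corr}:=\int_0^\infty t\Big\{f_\star'^2-\alpha_\star(t+\alpha_\star)f_\star^2-\mu f_\star^2+\frac\mu2f_\star^4\Big\}\,dt.\tag{2.1}$$

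For smooth domains, the leading order of $E^{\rm GL}_\varepsilon$ was studied by Pan [Pa] and by Almog and Helffer [AH]. Correggi and Rougerie identified it in the whole regime [CR1] and then obtained the curvature term [CR2, CR3]. For domains with corners, Correggi and Giacomelli proved the leading order in [CG1] and Theorem 2.1 below in [CG2]. The corner energy was studied further in [CG3, CGK].

The proof in [CG2] is the only one we know of. Along the sides, it relies on the analysis of [CR2], where the layer is divided into about $\varepsilon^{-1}$ cells, each with its own curvature-dependent profile. At the corners, it compares a Dirichlet problem with a modified Neumann problem by means of pointwise and Agmon estimates on minimizers. Here both steps are replaced by the slice identity of Lemma 3.1, applied with the single profile $f_\star$.

Several of our ingredients come from earlier work.

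- The factorization behind Lemma 3.1 goes back to [LM]. The integration by parts and the positivity of the cost function are due to [CR1], and Lemma A.1 is a weighted version of their argument.
- The quadratic form with frozen density in Proposition 3.1 is in the spirit of [AH].
- The boundary current $J$, the slow twisting of the phase, the monotonicity in $L$ and the use of a partition of unity in the wedge appear in [CG2].
- First order perturbation theory in the curvature is applied to the one-dimensional energy in [CR3]. Corners are straightened in [BNF, CG2].
- Lemma 4.1 is a variational form of Agmon's method, and cutting along a good slice is De Giorgi's classical device.

### 2.2. GL energy asymptotics

Let $\beta\in(0,2\pi)\setminus\{\pi\}$ and $\lambda:=|\tan(\beta/2)|$. The bisector divides the sector $W=\{0<\arg z<\beta\}$ into two halves. We use the coordinates $z=s+it$ on the first half $W^+$ and $z=-e^{i\beta}(s+it)$ on the second half $W^-$. Then
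$$W^\pm=\{t>0,\ \pm s>t\cot(\beta/2)\},$$
and $\mathbf F=\frac12(-t,s)$ in both charts.

For $L_\pm\ge\ell/\lambda$, let $\Gamma_\beta(L_-,L_+,\ell)$ be the union of the two trapezoids $W^\pm\cap\{t<\ell,\ \pm s<L_\pm\}$, joined along the bisector. We call $\{t=\ell\}$ its *inner boundary* and the segments $\{s=\pm L_\pm\}$ its *ends*. If $L_\pm=L$, we write $\Gamma_\beta(L,\ell)$. As in [CG2], set
$$E_{{\rm corner},\beta}(L,\ell):=\inf_\psi\mathcal G_{\mathbf F}[\psi;\Gamma_\beta(L,\ell)]-2LE_0^{\rm 1D}(\ell),$$
where $\psi\in H^1$ is required to equal
$$\psi_\star:=f_0(t)\,e^{-i\alpha_0s-\frac i2st}$$
on the inner boundary and on the ends. The corner energy is
$$E_{{\rm corner},\beta}:=\lim_{\ell\to\infty}\lim_{L\to\infty}E_{{\rm corner},\beta}(L,\ell).\tag{2.2}$$
In [CG2, Prop. 2.2] and [CGK], the limit is instead taken jointly, with $L$ bounded by a power of $\ell$. Proposition 2.1 below shows that the two definitions agree.

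*Remark 2.1 (Boundary datum).* At the inner vertex, where the bisector meets $\{t=\ell\}$, the two charts give $\psi_\star$ the values $f_0(\ell)\exp\{\mp i(\alpha_0+\ell/2)\ell\cot(\beta/2)\}$. If these differ, no $H^1$ function has this trace. In that case, and only then, we multiply the datum by $\min\{1,\text{distance to the inner vertex}\}$. This change is exponentially small in $\ell$. Any other local repair of Lipschitz norm $\widetilde O(e^{-\ell/2})$ gives the same limit, with the same proof.

**Theorem 2.1** (GL energy asymptotics, [CG2, Thm. 2.1]). *Let $\Omega$ satisfy Assumption 1 and let $1<b<\Theta_0^{-1}$. Then, as $\varepsilon\to0$,*
$$\boxed{E^{\rm GL}_\varepsilon=\frac{|\partial\Omega|\,E^{\rm 1D}_\star}{\varepsilon}-E_{\rm corr}\int_{\partial\Omega}\mathfrak K+\sum_{j=1}^NE_{{\rm corner},\beta_j}+o(1).}\tag{2.3}$$

### 2.3. Corner effective energy

We work with a more flexible description of the corner energy, in which the conditions at the ends hold only approximately. For $h\in H^1(\mathbb R^+;\mathbb C)$, let
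$$\|h\|_{\mathcal H}^2:=\int_0^\infty\{|h'|^2+(1+t^2)|h|^2\}\,dt,\qquad d(h):=\min_{|c|=1}\|h-cf_\star\|_{\mathcal H}.$$
On $W^\pm$, the substitution $\varphi=e^{ist/2}\psi$ turns $\mathbf F$ into $(-t,0)$. We call this the *Landau gauge*.

A *corner state* is a function $\psi\in H^1(\Gamma_\beta(L_-,L_+,\ell))$ that vanishes on the inner boundary. Its *end profiles* are the traces $h_\pm=\varphi(\pm L_\pm,\cdot)$, extended by zero. Its renormalized energy is
$$\mathcal R[\psi]:=\mathcal G_{\mathbf F}[\psi;\Gamma_\beta(L_-,L_+,\ell)]-(L_-+L_+)E^{\rm 1D}_\star .$$
For $0<\delta\le1$, we minimize over all corner states and all admissible lengths:
$$e_\beta(\delta):=\inf\{\mathcal R[\psi]\ :\ \ell\ge1/\delta,\ d(h_\pm)\le\delta\},\qquad e_\beta:=\sup_\delta e_\beta(\delta).$$
By definition, any family of corner states satisfies
$$\liminf\mathcal R[\psi]\ge e_\beta\qquad\text{if }\ell\to\infty\text{ and }d(h_\pm)\to0.\tag{2.4}$$

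**Proposition 2.1** (Corner energy). *The number $e_\beta$ is finite, and $E_{{\rm corner},\beta}(L,\ell)\to e_\beta$ as $\ell\to\infty$, uniformly in $L\ge\ell/\lambda$. The iterated limit (2.2) exists and equals $e_\beta$.*

## 3. Corner Effective Problems

From now on, except in Appendix A, we abbreviate $f=f_\star$, $\alpha=\alpha_\star$, $E_\star=E_\star^{\rm 1D}$ and $E_0=E_0^{\rm 1D}(\ell)$.

### 3.1. Surface superconductivity in a strip

Let $P(t):=2\int_0^t(\tau+\alpha)f^2(\tau)\,d\tau$. By Lemma A.1,
$$|P|\le(1-c\ell^{-2})f^2,\qquad|f'|\lesssim f\qquad\text{on }[0,\ell].\tag{3.1}$$
Let $I$ be an interval and let $\varphi\in H^1(I\times\mathbb R^+)$ vanish for $t\ge\ell$. Write $\varphi=f(t)e^{-i\alpha s}u$ and $D_s:=\partial_s-it$, so that
$$\partial_t\varphi=e^{-i\alpha s}(f'u+f\partial_tu),\qquad D_s\varphi=e^{-i\alpha s}\big(f\partial_su-i(t+\alpha)fu\big).\tag{3.2}$$
We introduce the following functions of $s$, where all integrals are over $t\in\mathbb R^+$:
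$$
\begin{aligned}
g&:=\int\Big\{|\partial_t\varphi|^2+|D_s\varphi|^2-\mu|\varphi|^2+\frac\mu2|\varphi|^4\Big\},&
J&:=\int P\operatorname{Im}(\bar u\,\partial_tu),\\
q[u]&:=\int\big\{f^2|\nabla u|^2+2P\operatorname{Im}(\partial_t\bar u\,\partial_su)\big\},&
X&:=q[u]+\frac\mu2\int(f^2-|\varphi|^2)^2,\\
Y&:=\int\big\{f^2|\nabla u|^2+(f^2-|\varphi|^2)^2\big\}.
\end{aligned}
$$
Thus $g$ is the energy of a slice, and $Y$ measures how far the slice is from being optimal.

**Lemma 3.1** (Slice identity). *We have $q[u]\ge0$, $J\in W^{1,1}_{\rm loc}(I)$ and, for a.e. $s$,*
$$g-E_\star=X+J',\qquad Y\lesssim X.\tag{3.3}$$
*If moreover $|\varphi|\le2$, then*
$$|J|\lesssim\sqrt Y,\qquad d(\varphi(s,\cdot))\lesssim\sqrt Y+e^{-\ell}.\tag{3.4}$$

*Proof.* By density, it suffices to prove the identity for smooth $\varphi$. Since $f'(0)=0$, we have $\int|\partial_t\varphi|^2=\int\{f^2|\partial_tu|^2-ff''|u|^2\}$. Then (A.1) and (A.2) give
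$$g-E_\star=\int\Big\{f^2|\nabla u|^2-P'\operatorname{Im}(\bar u\,\partial_su)+\frac\mu2(f^2-|\varphi|^2)^2\Big\}.$$
We integrate the middle term by parts, using $P(0)=0$ and
$$\partial_t\operatorname{Im}(\bar u\,\partial_su)=2\operatorname{Im}(\partial_t\bar u\,\partial_su)+\partial_s\operatorname{Im}(\bar u\,\partial_tu).$$
This yields the identity. By (3.1), $q[u]\ge c\ell^{-2}\int f^2|\nabla u|^2$, whence $Y\lesssim X$. Likewise, $|J|\le\int|\varphi|\,f|\partial_tu|\lesssim\sqrt Y$.

Since $f$ is positive and eventually decreasing, $f(t)\le Cf(\tau)$ for $\tau\le t$. Hence, for $t\le\ell$,
$$f(t)|u(s,t)-u(s,0)|\le C\int_0^tf|\partial_tu|\lesssim\sqrt Y .$$
On $[0,1]$ we have $f\ge c$ and $\big||u|-1\big|\le C\big|f^2-|\varphi|^2\big|$. Averaging over this interval gives $\big||u(s,0)|-1\big|\lesssim\sqrt Y$. Therefore $f|u-c_s|\lesssim\sqrt Y$ on $[0,\ell]$, where $c_s=u(s,0)/|u(s,0)|$, or $c_s=1$ if $u(s,0)=0$. Using $|f'|\lesssim f$ on $[0,\ell]$ and the decay of $f$ beyond $\ell$, we obtain $\|f(u-c_s)\|_{\mathcal H}\lesssim\sqrt Y+e^{-\ell}$. ∎

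### 3.2. Boundedness and trial states

For $m\ge0$, let $f^{[m]}(t):=\min\{1,(m-t)_+\}f(t)$. In the Landau gauge on $W^+$, consider
$$\varphi(s,t)=f^{[m(s)]}(t)\,e^{i\vartheta(s)},\qquad m(s):=\min\{\ell,\lambda s_+\},\tag{3.5}$$
where $\vartheta$ is affine and $|\vartheta'+\alpha|\le1$. This function vanishes on the bisector and for $t\ge\ell$. By (A.2) and the decay of $f$, its slice energy for $s>0$ is
$$g(s)=E_\star+(\vartheta'+\alpha)^2\|f\|_2^2+O(e^{-m(s)}).\tag{3.6}$$
The same construction applies on $W^-$, with $m(-s)$ in place of $m(s)$.

**Proposition 3.1** (Boundedness). *The number $e_\beta$ is finite.*

*Proof.* Take (3.5) on both halves, with $\vartheta'=-\alpha$ and $L_\pm=\ell/\lambda\to\infty$. Then $\mathcal R\le C$ and $d(h_\pm)\to0$, so $e_\beta\le C$.

Conversely, let $\psi$ be a corner state with $d(h_\pm)\le1$. Continue it beyond the ends by $h_\pm(t)(1+L_\pm-|s|)_+$ in the Landau gauge, and by zero in the rest of $W$. This changes its energy by $O(1)$.

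Let $S_\pm\subset\overline{W^\pm}$ be the sectors of opening $\beta/4$ adjacent to the two sides. Set $\rho:=f^2(t)$ on $S_\pm\cap\{|s|<L_\pm+1\}$ and $\rho:=0$ elsewhere. Completing the square,
$$\mathcal G_{\mathbf F}[\psi;W]=Q[\psi]+\frac\mu2\int_W(|\psi|^2-\rho)^2-\frac\mu2\int_W\rho^2,\qquad Q[w]:=\int_W\big\{|\nabla_{\mathbf F}w|^2-\mu(1-\rho)|w|^2\big\}.$$
By (A.2), $-\frac\mu2\int\rho^2\ge(L_-+L_++2)E_\star$.

Fix a partition $\zeta_+^2+\zeta_-^2+\zeta_0^2+\zeta_1^2=1$ on $W$ with gradients $O((1+|z|)^{-1})$. We take $\zeta_\pm$ supported in $S_\pm\setminus\{0\}$, $\zeta_0$ vanishing on $\partial W$, and $\zeta_1$ supported in the unit disc. Then:

- $Q[\zeta_\pm\psi]\ge0$, because it equals $\int q[u]\,ds$ by (3.3) applied to $\zeta_\pm\psi$;
- $Q[\zeta_0\psi]\ge0$ by (1.1);
- $Q[\zeta_1\psi]\ge-\int_{|z|<1}|\psi|^2$.

The IMS formula gives $Q[\psi]\ge-\int V|\psi|^2$ with $V=C(1+|z|)^{-2}$. Finally,
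$$\frac\mu2(|\psi|^2-\rho)^2-V|\psi|^2\ge-V\rho-\frac{V^2}{2\mu},$$
and the integral of the right side is bounded uniformly in $L_\pm$. Hence $\mathcal R[\psi]\ge-C$. ∎

**Proposition 3.2** (Trial states with prescribed ends). *Let $\ell\to\infty$, with $L_\pm\ge\ell/\lambda$ and $L_\pm e^{-\ell}\to0$. For any $c_\pm\in\mathbb C$ of modulus one, there is a corner state on $\Gamma_\beta(L_-,L_+,\ell)$ such that*
$$|\psi|\le1,\qquad h_\pm=c_\pm f^{[\ell]},\qquad\mathcal R[\psi]\le e_\beta+o(1),$$
*uniformly in $c_\pm$.*

*Proof.* Fix $\delta\in(0,1]$. Choose a corner state $\psi^0$ on some $\Gamma_\beta(L^0_-,L^0_+,\ell^0)$ with
$$\ell^0\ge1/\delta,\qquad\|h^0_\pm-c^0_\pm f\|_{\mathcal H}\le\delta,\qquad|c_\pm^0|=1,\qquad\mathcal R[\psi^0]\le e_\beta+\delta.$$
We describe $\psi$ on $W^+$ for large $\ell$; the other half is symmetric.

For $s<L^0_+$, take $\psi^0$ extended by zero. For $L_+^0<s<L_+$, take (3.5) with
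$$e^{i\vartheta(L^0_+)}=c^0_+,\qquad e^{i\vartheta(L_+)}=c_+,\qquad|\vartheta'+\alpha|\le\frac{\pi}{L_+-L_+^0},$$
and add the correction
$$(1+L_+^0-s)_+\big(h^0_+-c^0_+f^{[\lambda L^0_+]}\big)(t).$$
The correction matches the traces at $s=L_+^0$ and vanishes on the bisector. Since $\lambda L_+^0\ge1/\delta$, its second factor has $\mathcal H$-norm $O(\delta)$. It is supported in a unit interval of $s$, so it changes the energy by $O(\delta)$. Integrating (3.6), we get
$$\mathcal R[\psi]\le e_\beta+C\delta+C\sum_\pm\Big(\frac1{L_\pm-L^0_\pm}+L_\pm e^{-\ell}\Big).$$
Truncation enforces $|\psi|\le1$ without changing the end profiles. We conclude by letting $\ell\to\infty$ and then $\delta\to0$. ∎

### 3.3. Existence of the limit

*Proof of Proposition 2.1 for $L\le e^{\sqrt\ell}$.* We compare $\psi_\star$ with the boundary datum of a corner state with end profiles $e^{\mp i\alpha_0L}f^{[\ell]}$. By Lemma A.2, their difference has Lipschitz norm $\widetilde O(Le^{-\ell/2})$. It therefore extends to a function $\omega$ on $\Gamma_\beta(L,\ell)$ with $\|\omega\|_{W^{1,\infty}}\le e^{-\ell/3}$. The map $\psi\mapsto\psi-\omega$ is a bijection between the two Dirichlet classes.

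For $\ell/\lambda\le\sigma\le L$, let $\mathcal R(\sigma)$ be the renormalized energy of $\psi-\omega$ on $\Gamma_\beta(\sigma,\ell)$. On this set $|\mathbf F|\le CL$, and
$$\|\nabla_{\mathbf F}(\psi-\omega)\|_2^2+\|\psi-\omega\|_4^4\le C\big(|\mathcal R(\sigma)|+L\ell\big).$$
Expanding the energy in $\omega$ and using $|E_0-E_\star|\lesssim e^{-\ell}$, we find for large $\ell$
$$\big|\mathcal G_{\mathbf F}[\psi;\Gamma_\beta(\sigma,\ell)]-2\sigma E_0-\mathcal R(\sigma)\big|\le e^{-\ell/4}\big(1+|\mathcal R(\sigma)|\big).\tag{3.7}$$
Take $\sigma=L$. Then (2.4) gives $\liminf E_{{\rm corner},\beta}(L,\ell)\ge e_\beta$, and Proposition 3.2 gives the matching upper bound. ∎

This range of $L$ contains the one in [CG2, Prop. 2.2]. Larger $L$ are treated in §5.2.

## 4. Proof of the Energy Lower Bound

Let $U:=\Omega/\varepsilon$ and $\ell:=|\log\varepsilon|^2$. After the rescaling $\psi\to\psi(\varepsilon\,\cdot)$, $\mathbf A\to\varepsilon^{-1}\mathbf A(\varepsilon\,\cdot)$, the GL energy becomes
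$$\mathcal G_{\mathbf A}[\psi;U]+\varepsilon^{-2}\|B-1\|^2_{L^2(\mathbb R^2)},\qquad B:=\operatorname{curl}\mathbf A .\tag{4.1}$$

### 4.1. Restriction to the boundary layer

Let $\varrho:=\operatorname{dist}(\cdot,\partial U)$ and $\kappa:=\sqrt{2(1-\mu)}/\pi$.

**Lemma 4.1** (Cut-off). *For every configuration $(\psi,\mathbf A)$ there is $\tilde\psi\in H^1(U)$, with $|\tilde\psi|\le1$ and $\tilde\psi=0$ where $\varrho\ge\ell/2$, such that*
$$\mathcal G_{\mathbf A}[\psi;U]\ge\mathcal G_{\mathbf A}[\tilde\psi;U]-\frac1{2\mu}\|B-1\|_2^2-C\varepsilon^{-2}e^{-\kappa\ell}.$$

*Proof.* By truncation we may assume $|\psi|\le1$. Set
$$\theta:=\frac\pi2\min\Big\{1,\frac{e^{\kappa\varrho}-1}{e^{\kappa\ell/2}-1}\Big\},\qquad\tilde\psi:=\psi\cos\theta,\qquad w:=\psi\sin\theta\in H^1_0(U).$$
We have $|\nabla\theta|\le\kappa\theta+Ce^{-\kappa\ell/2}$ and $\theta\le\frac\pi2\sin\theta$. Hence $|\nabla\theta|^2\le(1-\mu)\sin^2\theta+Ce^{-\kappa\ell}$. The IMS formula and the inequality $|\psi|^4\ge|\tilde\psi|^4+|w|^4$ give
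$$\mathcal G_{\mathbf A}[\psi;U]\ge\mathcal G_{\mathbf A}[\tilde\psi;U]+\mathcal G_{\mathbf A}[w;U]-(1-\mu)\|w\|_2^2-C|U|e^{-\kappa\ell}.$$
By (1.1),
$$\mathcal G_{\mathbf A}[w;U]-(1-\mu)\|w\|_2^2\ge\int_U\Big\{(B-1)|w|^2+\frac\mu2|w|^4\Big\}\ge-\frac1{2\mu}\|B-1\|_2^2 .\qquad∎$$

### 4.2. The flat frame

Let the $j$-th side of $\partial U$ run from the $j$-th to the $(j+1)$-th corner, with indices modulo $N$. Its length $S_j$ is of order $\varepsilon^{-1}$. We glue the trapezoids
$$T_j:=\{0<t<\ell,\ \ t\cot(\beta_j/2)\le s\le S_j-t\cot(\beta_{j+1}/2)\}$$
cyclically along their slanted edges, identifying points with the same $t$. The result is an abstract flat annulus $M$, which we call the *frame*.

Cutting each $T_j$ along a slice $s=\sigma_j\in I_j:=(\ell^2,S_j-\ell^2)$ divides $M$ into $N$ pieces, isometric to
$$\Gamma_{\beta_j}(S_{j-1}-\sigma_{j-1},\sigma_j,\ell).\tag{4.2}$$
We denote by $Z$ the complement in $M$ of the rectangles $I_j\times(0,\ell)$. Note that $|Z|\lesssim1$ and $|M|\lesssim\varepsilon^{-1}$.

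Let $\mathbf a\in L^2(M)$ be a vector field with $\operatorname{curl}\mathbf a=1$. On a simply connected part of $M$, it differs from any other such field by the gradient of an $H^1$ function. The corresponding gauge change preserves $H^1\cap L^\infty$. We may thus use the potential $\mathbf F$ on each piece (4.2), and the Landau gauge on each $T_j$. The latter is unique up to a constant phase, so the quantities of §3.1 are well defined along each side.

**Lemma 4.2** (A priori bound). *Let $\varphi\in H^1(M)$ vanish at $t=\ell$. If $|\varphi|\le1$ and $\mathcal G_{\mathbf a}[\varphi;M]-|\partial U|E_\star\lesssim1$, then*
$$\int_Z|\nabla_{\mathbf a}\varphi|^2+\sum_j\int_{I_j}Y\,ds\lesssim1.\tag{4.3}$$

*Proof.* On $T_j$, let $\zeta(s):=(1-\operatorname{dist}(s,I_j))_+$. By Lemma 3.1, $|J|\lesssim\sqrt X$, and so
$$\int\zeta^2(g-E_\star)\,ds=\int(\zeta^2X-2\zeta\zeta'J)\,ds\ge\frac12\int\zeta^2X\,ds-C\ell^C.$$
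The support of $1-\zeta^2$ lies in $\overline Z$, and the potential terms of the energy density are at least $-\mu/2$. Summing over $j$ and using $E_\star<0$, we get
$$\int_M(1-\zeta^2)|\nabla_{\mathbf a}\varphi|^2+\sum_j\int\zeta^2Y\,ds\lesssim1 .$$
On the unit intervals where $0<\zeta<1$, we also have $\int_0^\ell|\nabla_{\mathbf a}\varphi|^2dt\lesssim1+Y$ by (3.2). This bounds the remaining term $\int_Z\zeta^2|\nabla_{\mathbf a}\varphi|^2$. ∎

### 4.3. Rectification and replacement of the magnetic field

Let $\gamma_j(s)$ be the arc length parametrization of the $j$-th side, continued smoothly beyond its endpoints. Let $\nu_j$ be its inward normal and $k=O(\varepsilon)$ its curvature. The tubular map $\Phi_j(s,t)=\gamma_j(s)+t\nu_j(s)$ induces the metric $(1-kt)^2ds^2+dt^2$ on $T_j$.

We glue these maps together. Near the $j$-th corner, identify $M$ with a part of the sector tangent to $U$. Within distance $C\ell$ of the vertex, $\Phi_{j-1}$ and $\Phi_j$ differ from the identity by $\widetilde O(\varepsilon)$ in $C^1$. Their difference $\mathbf v_j(t):=\Phi_{j-1}-\Phi_j$ along the common edge thus satisfies $\mathbf v_j(0)=0$ and $\|\mathbf v_j\|_{C^1}\lesssim\varepsilon$. Adding
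$$\big(1-s+t\cot(\beta_j/2)\big)_+\,\mathbf v_j(t)$$
to $\Phi_j$, we obtain a continuous, piecewise smooth map $\Phi$ on $M$, which coincides with the tubular maps outside $Z$.

On every ball of radius $C\ell$ in $M$, the map $\Phi$ is an isometry plus a map with Lipschitz constant $\widetilde O(\varepsilon)$. Since $\partial\Omega$ is a simple curve without cusps, two points with the same image lie in one such ball. Hence $\Phi$ is injective for small $\varepsilon$. It preserves orientation, maps $\{t=0\}$ onto $\partial U$, and maps $\{t=\ell\}$ to distance at least $\ell(1-o(1))$ from $\partial U$. It is therefore a bi-Lipschitz map onto a subset of $U$ containing $U\cap\{\varrho\le\ell/2\}$.

**Proposition 4.1** (Reduction to the frame). *Assume that $\eta:=\varepsilon^{-1/2}\|B-1\|_2\lesssim1$. There is $\mathbf a\in L^2(M)$ with $\operatorname{curl}\mathbf a=1$, depending only on $\mathbf A$, with the following property.*

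*Let $\psi\in H^1(U)$ vanish outside $\Phi(M)$, with $|\psi|\le1$, and let $\varphi:=\psi\circ\Phi$. If one of $\mathcal G_{\mathbf A}[\psi;U]$ and $\mathcal G_{\mathbf a}[\varphi;M]$ is at most $|\partial U|E_\star+C$, then (4.3) holds and*
$$\mathcal G_{\mathbf A}[\psi;U]=\mathcal G_{\mathbf a}[\varphi;M]-E_{\rm corr}\int_{\partial\Omega}\mathfrak K+\widetilde O(\varepsilon^{1/2}+\eta).\tag{4.4}$$

*Proof.* *Step 1: the potential.* Redefine $k:=0$ on $Z$, and let $\mathbf a_1:=(\frac12kt^2,0)$, so that $\operatorname{curl}\mathbf a_1=-kt$. The pull-back $\Phi^*\mathbf A=(D\Phi)^T\mathbf A\circ\Phi$ has curl $(B\circ\Phi)\det D\Phi$. Hence
$$r:=\operatorname{curl}(\Phi^*\mathbf A-\mathbf a_1)-1=(B\circ\Phi-1)\det D\Phi+(\det D\Phi-1+kt).$$
The last bracket vanishes outside $Z$ and is $\widetilde O(\varepsilon)$ on $Z$. Thus $\|r\|_2\lesssim\varepsilon+\varepsilon^{1/2}\eta$.

Solve $\Delta\phi=r$ in $H^1_0(M)$ and set $\mathbf a_2:=\nabla^\perp\phi$. Each maximal segment $\{s=\text{const}\}$ in $T_j$ has an endpoint on $\partial M$, so $\|\phi\|_2\le\ell\|\nabla\phi\|_2$. Testing the equation with $\phi$ gives $\|\mathbf a_2\|_2\le\ell\|r\|_2$. We define
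$$\mathbf a:=\Phi^*\mathbf A-\mathbf a_1-\mathbf a_2 .$$

*Step 2: expansion of the energy.* One of the two energies is negative, so its kinetic part is $\widetilde O(\varepsilon^{-1})$. The same then holds for the other one, because $|\varphi|\le1$ and $\|\mathbf a_1\|_2+\|\mathbf a_2\|_2\lesssim\varepsilon^{1/2}$.

Change variables in $\mathcal G_{\mathbf A}[\psi;U]$. By the Cauchy–Schwarz inequality, dropping $\mathbf a_2$ costs $\widetilde O(\varepsilon^{-1/2}\|\mathbf a_2\|_2)=\widetilde O(\varepsilon^{1/2}+\eta)$. Outside $Z$, the remaining density in the Landau gauge is
$$(1-kt)\Big\{|\partial_t\varphi|^2-\mu|\varphi|^2+\frac\mu2|\varphi|^4\Big\}+\frac{|D_s\varphi+\frac i2kt^2\varphi|^2}{1-kt}.$$
Its first order term in $k$ is $k\,p[\varphi]$, where
$$p[\varphi]:=t\Big\{|D_s\varphi|^2-|\partial_t\varphi|^2+\mu|\varphi|^2-\frac\mu2|\varphi|^4\Big\}+t^2\operatorname{Im}(\bar\varphi\,D_s\varphi),$$
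and the remainder is $\widetilde O(\varepsilon^2)(1+|\nabla_{\mathbf a}\varphi|^2)$. On $Z$, the metric is Euclidean up to $\widetilde O(\varepsilon)$. Therefore
$$\mathcal G_{\mathbf A}[\psi;U]=\mathcal G_{\mathbf a}[\varphi;M]+\int_{M\setminus Z}k\,p[\varphi]+\widetilde O\Big(\varepsilon^{1/2}+\eta+\varepsilon\int_Z|\nabla_{\mathbf a}\varphi|^2\Big).\tag{4.5}$$
In particular, the two energies differ by $\widetilde O(1)$. Lemma 4.2 thus applies and gives (4.3).

*Step 3: the curvature term.* Let $p_\star:=p[fe^{-i\alpha s}]$. Explicitly,
$$p_\star=t\Big\{(t+\alpha)^2f^2-f'^2+\mu f^2-\frac\mu2f^4\Big\}-t^2(t+\alpha)f^2,$$
so $\int_0^\infty p_\star\,dt=-E_{\rm corr}$ by (2.1). From (3.1), (3.2) and $|\varphi|\le1$ we get, for $t\le\ell$,
$$|p[\varphi]-p_\star|\lesssim f^2|\nabla u|^2+f|\nabla u|+\big|f^2-|\varphi|^2\big|.$$
By (4.3) and the Cauchy–Schwarz inequality,
$$\int_{M\setminus Z}|k|\,|p[\varphi]-p_\star|\lesssim\varepsilon(1+|M|^{1/2})\lesssim\varepsilon^{1/2}.$$
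Finally, $\sum_j\int_{I_j}k\,ds=\int_{\partial\Omega}\mathfrak K+\widetilde O(\varepsilon)$ and $\int_\ell^\infty|p_\star|\le Ce^{-\ell}$. Inserting these estimates and (4.3) in (4.5) gives (4.4). ∎

### 4.4. Completion of the lower bound

*Proof of the lower bound in (2.3).* It suffices to consider configurations whose energy (4.1) is at most $|\partial U|E_\star+C$. By Lemma 4.1, for small $\varepsilon$ this energy is at least
$$\mathcal G_{\mathbf A}[\tilde\psi;U]+\frac{\eta^2}{2\varepsilon}-o(1).$$
Since $\mathcal G_{\mathbf A}[\tilde\psi;U]\ge-C|M|$, we have $\eta\lesssim1$, and Proposition 4.1 applies to $\tilde\psi$. Moreover, $\eta^2/(2\varepsilon)-C\ell^C\eta\ge-o(1)$. The energy is therefore at least
$$\mathcal G_{\mathbf a}[\varphi;M]-E_{\rm corr}\int_{\partial\Omega}\mathfrak K-o(1),\qquad\varphi=\tilde\psi\circ\Phi.$$

By (4.3), each $I_j$ contains a set of positive measure on which $Y\lesssim\varepsilon$. By (3.4), we can choose $\sigma_j$ in this set with $d(\varphi(\sigma_j,\cdot))=o(1)$. Cut the frame at these $N$ slices. In the gauge $\mathbf F$, the restrictions of $\varphi$ to the pieces (4.2) are corner states $\psi_j$ with $d(h_\pm)\to0$. Hence (2.4) gives
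$$\mathcal G_{\mathbf a}[\varphi;M]=|\partial U|E_\star+\sum_j\mathcal R[\psi_j]\ge\frac{|\partial\Omega|E_\star}\varepsilon+\sum_je_{\beta_j}-o(1).$$
By Proposition 2.1, $e_{\beta_j}=E_{{\rm corner},\beta_j}$. ∎

## 5. Other Proofs

### 5.1. Upper bound and energy asymptotics

*Proof of the upper bound in (2.3).* Take $\mathbf A=\mathbf F$, so that $\eta=0$, and let $\mathbf a$ be given by Proposition 4.1. Fix a Landau gauge on each $T_j$, and cut the frame at $\sigma_j=S_j/2$.

Since $S_je^{-\ell}\to0$, we can place on each piece (4.2) a state from Proposition 3.2. Its phases $c_\pm$ are arbitrary. We choose them so that every end profile equals $f^{[\ell]}$ in the fixed Landau gauge of its side. The pieces then fit together into a function $\varphi\in H^1(M)$ that vanishes at $t=\ell$, with $|\varphi|\le1$ and
$$\mathcal G_{\mathbf a}[\varphi;M]\le|\partial U|E_\star+\sum_je_{\beta_j}+o(1).$$
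Applying (4.4) to $\varphi\circ\Phi^{-1}$, extended by zero, gives the upper bound. ∎

### 5.2. The iterated limit

Theorem 2.1 is now proven with the corner energy defined as in [CG2, Prop. 2.2]. To let $L\to\infty$ at fixed $\ell$, we cannot afford any error proportional to $L$. We therefore need an exact positivity statement for the finite profile. Let $P_0$, $q_0$ and $J_0$ be defined as in §3.1, with $(f_0,\alpha_0)$ in place of $(f,\alpha)$ and integrals over $(0,\ell)$.

**Lemma 5.1** (Positivity in a finite strip). *If $\ell$ is large and $v\in H^1(\mathbb R\times(0,\ell))$ vanishes at $t=\ell$, then $\int_{\mathbb R}q_0[v]\,ds\ge0$.*

*Proof.* By the Fourier transform in $s$, it suffices to treat $v(t)e^{-i\xi s}$ with $v(\ell)=0$. With $h:=f_0v$, the computation of Lemma 3.1 gives
$$
\begin{aligned}
q_0&=\int_0^\ell\big\{f_0^2(|v'|^2+\xi^2|v|^2)-2\xi P_0\operatorname{Re}(\bar v'v)\big\}\\
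&=\int_0^\ell\big\{|h'|^2+(t+\alpha_0+\xi)^2|h|^2-\mu(1-f_0^2)|h|^2\big\}.
\end{aligned}
$$

If $|\xi|\le\ell^{-6}$, we use the first line. Lemmas A.1 and A.2 give $|P_0|\le(1-c\ell^{-2})f_0^2+\ell^2f_0^2(\ell)$ and $f_0\ge f_0(\ell)$. Since $v(\ell)=0$, we also have $\int|v||v'|\le\ell\int|v'|^2$. Hence
$$q_0\ge(c\ell^{-2}-2|\xi|\ell^3)\int f_0^2|v'|^2\ge0.$$

If $|\xi|>\ell^{-6}$, we replace $f_0$ with $f$ in the second line. By Lemma A.2, this costs $\widetilde O(e^{-\ell/2})\|h\|_2^2$. The same identity for $(f,\alpha)$, together with (3.1), then gives
$$q_0\ge\big(c\ell^{-2}(\xi+\alpha_0-\alpha)^2-C\ell^Ce^{-\ell/2}\big)\|h\|_2^2\ge0.\qquad∎$$

*End of the proof of Proposition 2.1.* Continuing a competitor by $\psi_\star$ shows that $E_{{\rm corner},\beta}(L,\ell)$ is nonincreasing in $L\ge\ell/\lambda+1$. In view of §3.3, it only remains to prove that $E_{{\rm corner},\beta}(L,\ell)\ge e_\beta-o(1)$ uniformly in $L>R:=e^{\sqrt\ell}$.

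Let $\psi$ be a minimizer with $|\psi|\le1$, continued by $\psi_\star$ beyond the ends. Let $\omega$ and $\mathcal R(\sigma)$ be as in §3.3, for the domain $\Gamma_\beta(R,\ell)$. Let $X,Y,J$ refer to $\psi-\omega$, and put $\bar Y(\sigma):=Y(\sigma)+Y(-\sigma)$ for $\ell^2<\sigma<R$.

*Step 1: the energy beyond a slice.* On the arm $s\ge\sigma$, write $\psi=(1+v)\psi_\star$ and set $y:=\|f_0\partial_tv(\sigma,\cdot)\|_2$. Since $f_0'(\ell)=P_0(\ell)=0$, the slice identity also holds with $f_0$. It gives
$$\mathcal G_{\mathbf F}[\psi;\{\sigma<s<L\}]-(L-\sigma)E_0\ge\int_\sigma^\infty q_0[v]\,ds-J_0(\sigma).$$
Here $|J_0(\sigma)|\lesssim y$, because $|P_0|\lesssim f_0^2$.

Continue $v$ to $s<\sigma$ by $v(\sigma,t)e^{\tau(s-\sigma)}$, with $\tau>0$. As $|f_0v|\le2$, this part contributes $\widetilde O(y^2/\tau+\tau)$ to $\int q_0[v]\,ds$. Applying Lemma 5.1 and optimizing in $\tau$, we get $\int_\sigma^\infty q_0[v]\,ds\ge-C\ell^Cy$.

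Now $y=\|h'-(f_0'/f_0)h\|_2$, where $h$ is the slice of $\psi$ in the Landau gauge. This expression vanishes on multiples of $f_0$, and $|f_0'|\lesssim f_0$. Hence (3.4) and Lemma A.2 give $y\lesssim\sqrt{Y(\sigma)}+e^{-\ell/4}$. Treating the other arm in the same way and using (3.7), we obtain for a.e. $\sigma$
$$\mathcal R(\sigma)-e^{-\ell/4}|\mathcal R(\sigma)|\le E_{{\rm corner},\beta}(L,\ell)+C\ell^C\sqrt{\bar Y(\sigma)}+o(1).\tag{5.1}$$

*Step 2: a good slice.* Let $K(\sigma):=\mathcal R(\sigma)-J(\sigma)+J(-\sigma)$. By (3.3), $K'(\sigma)=X(\sigma)+X(-\sigma)$, so $\bar Y\lesssim K'$.

By monotonicity, $E_{{\rm corner},\beta}(L,\ell)\le C$. Thus (5.1) gives $K\lesssim1+\sqrt{\bar Y}$. On $(\ell^2,\ell^2+1)$ we also have $-K\lesssim1+\sqrt{\bar Y}$, since there $|\Gamma_\beta(\sigma,\ell)|\lesssim1$. With $\zeta(\sigma):=\min\{1,\sigma-\ell^2,R-\sigma\}$, it follows that
$$\int\zeta^2\bar Y\lesssim-2\int\zeta\zeta'K\lesssim1+\Big(\int\zeta^2\bar Y\Big)^{1/2}.$$
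Hence $\int\zeta^2\bar Y\lesssim1$, and we can choose $\sigma$ with $\bar Y(\sigma)\lesssim1/R$. For this $\sigma$, (3.4) and (2.4) give $\mathcal R(\sigma)\ge e_\beta-o(1)$. Since $R$ exceeds every power of $\ell$, (5.1) concludes the proof. ∎

## Appendix A. One-dimensional Effective Energies

We recall the following elementary facts from [FH, §14.2] and [CR1, §3]. Let $\Theta_0<\mu<1$, and let $\ell$ be infinite or large. Then the infimum $E$ of $\mathcal E^{\rm 1D}_{\alpha,\ell}[f]$ is negative and attained. A minimizing pair $(f,\alpha)$ with $f\ge0$ satisfies $0<f\le1$ and
$$-f''+(t+\alpha)^2f=\mu(1-f^2)f,\tag{A.1}$$
with Neumann conditions at the finite endpoints. Moreover,
$$\int_0^\ell(t+\alpha)f^2=0,\qquad E=-\frac\mu2\int_0^\ell f^4.\tag{A.2}$$
On the half-line, $f$ is eventually decreasing, and $f,f'$ decay faster than any exponential.

In the next lemma, $(f,\alpha)$ stands for either $(f_\star,\alpha_\star)$ or $(f_0,\alpha_0)$. We write $x:=t+\alpha$ and $P(t):=2\int_0^txf^2$. We set $\gamma:=0$ on the half-line, and otherwise
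$$\gamma:=\Big[(\ell+\alpha_0)^2-\mu+\frac\mu2f_0^2(\ell)\Big]f_0^2(\ell).$$
Our normalization and (A.2) give $-\ell/2\le\alpha_0<0$, so $0\le\gamma\le\ell^2f_0^2(\ell)$.

**Lemma A.1** (Coercivity of the cost function). *With $\delta_0:=(1-\mu)/9$,*
$$0\le-P\le\Big(1-\frac{\delta_0}{1+x^2}\Big)f^2+\gamma,\qquad f'^2\le(1+x^2)f^2.$$

*Proof.* The function $P$ vanishes at both endpoints, and $P'$ changes sign once, from negative to positive. Hence $P\le0$. By (A.1),
$$P+\gamma=-f'^2+\Big(x^2-\mu+\frac\mu2f^2\Big)f^2,\tag{A.3}$$
since both sides have the same derivative and agree at $t=\ell$.

Let $w:=(1+x^2)^{-1}$ and $H:=(1-\delta_0w)f^2+P+\gamma$. The function $H$ is nonnegative at the endpoints, so it suffices to check its sign at critical points. At such a point, $f'/f=-x(1+\delta_0w^2)/(1-\delta_0w)$. Since $x^2w=1-w$, this gives
$$\Big(\frac{f'}f\Big)^2-x^2=\frac{\delta_0(1-w^2)(2+\delta_0w^2-\delta_0w)}{(1-\delta_0w)^2}\le8\delta_0 .$$
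Then (A.3) yields $H\ge(1-\mu-9\delta_0)f^2=0$. The bound on $f'$ follows from (A.3) and $-P-\gamma\le f^2$. ∎

The next lemma is close to [CGK, Lemma 2.1]. We deduce it from the slice identity, whose proof uses only Lemma A.1.

**Lemma A.2** (Finite interval). *For large $\ell$, we have $f_0\ge f_0(\ell)$ on $[0,\ell]$, and*
$$|E_0^{\rm 1D}(\ell)-E_\star^{\rm 1D}|\lesssim e^{-\ell},\qquad|\alpha_0-\alpha_\star|+\|f_0-f_\star\|_{C^1[0,\ell]}\lesssim e^{-\ell/2}.$$

*Proof.* On $[\ell/2+2,\ell]$, equation (A.1) gives $f_0''\ge f_0$. Comparison with $\cosh(\ell-t)/\cosh(\ell/2-2)$ and Lemma A.1 show that $f_0+|f_0'|\lesssim e^{-\ell/2}$ on $[\ell-1,\ell]$.

Let $\tilde f:=\min\{1,(\ell-t)_+\}f_0$. Using $\tilde f$ as a trial state on the half-line and $f_\star$ as a trial state on $(0,\ell)$, we get
$$E_\star^{\rm 1D}\le\mathcal E^{\rm 1D}_{\alpha_0,\infty}[\tilde f]=E_0^{\rm 1D}(\ell)+\widetilde O(e^{-\ell})\le E_\star^{\rm 1D}+\widetilde O(e^{-\ell}).$$

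Now apply Lemma 3.1 to $\varphi=\tilde f(t)e^{-i\alpha_0s}$. Here $J=0$, so $Y\lesssim e^{-\ell}$. Since $\tilde f(0)>0$, the proof of (3.4) at $s=0$ gives $\|\tilde f-f_\star\|_{\mathcal H}\lesssim e^{-\ell/2}$. Also $Y\ge(\alpha_0-\alpha_\star)^2\|\tilde f\|_2^2$, which bounds $\alpha_0-\alpha_\star$. Subtracting the two equations (A.1) gives the same bound for $f_0-f_\star$ in $H^2(0,\ell)$, and hence in $C^1$.

Finally, $f_0$ is convex on $[1-\alpha_0,\ell]$ and $f_0'(\ell)=0$, so it is nonincreasing there. On $[0,1-\alpha_0]$ it is close to $f_\star\ge c$. Thus $f_0\ge f_0(\ell)$. ∎
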